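\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{qtheorem}{Koszmider's Theorem}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\setm}{\setminus}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cc}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\title[Superatomic Boolean algebras]{Superatomic Boolean algebras of uncountable width $\ka$ and any height below $\ka^{+4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

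\begin{abstract}
Assume GCH, let $\ka$ be regular and uncountable, and let $\la>\ka$ and $\eta<\ka^{+4}$. We find a cardinal-preserving extension in which a sequence $f$ of length $\eta$ of cardinals between $\ka$ and $\la$ is the cardinal sequence of a superatomic Boolean algebra, provided that $f(\al)=\ka$ whenever $\cf(\al)\notin\{\ka,\ka^+\}$. This was known for $\eta<\ka^{++}$. The main step is a $\ka^{++}$-c.c.\ forcing, and for forcings of that kind the bound $\ka^{+4}$ is optimal.

For example, $\seq{\omega_1}_{\omega_4}$ and $\seq{\omega_1}_{\omega_4+\omega_2}\cc\seq{\la}$ can be cardinal sequences.
\end{abstract}

\maketitle

\section{Introduction}

A Boolean algebra is \emph{superatomic} iff its Stone space is scattered. The \emph{$\al^{th}$ level} $I_\al(X)$ of a scattered space $X$ consists of the isolated points of $X\setm\bigcup_{\be<\al}I_\be(X)$, and we write $\rk(x)=\al$ for $x\in I_\al(X)$. The \emph{cardinal sequence} of a superatomic algebra lists the sizes of the infinite levels of its Stone space. Let $\mc C(\eta)$ be the class of cardinal sequences of length $\eta$. If a locally compact Hausdorff scattered space has $\eta$ levels, all infinite, then its one-point compactification shows that the sequence of their sizes is in $\mc C(\eta)$. We write $\seq\ka_\eta$ for the constant sequence of length $\eta$. A \emph{$(\ka,\eta,\la)$-Boolean algebra} is one with cardinal sequence $\seq\ka_\eta\cc\seq\la$.

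Roitman \cite{R} showed that an $(\omega,\omega_1,\omega_2)$-Boolean algebra can exist, and Koepke and Mart\'\i nez \cite{KM} did the same for $(\ka,\ka^+,\ka^{++})$ with $\ka$ regular. Assuming $\ka^{<\ka}=\ka$ and $2^\ka=\ka^+$, Mart\'\i nez and Soukup \cite{MS1} forced a $(\ka,\eta,\la)$-Boolean algebra for any $\la\ge\ka^{+3}$ and any $\eta<\ka^{++}$ of cofinality $\ka^+$. Call a sequence $f$ of cardinals from $[\ka,\la]$ \emph{$(\ka,\la)$-admissible} iff $f(\al)=\ka$ whenever $\cf(\al)\notin\{\ka,\ka^+\}$. In \cite{MS3} they realized all admissible sequences of a given length below $\ka^{++}$, and in \cite{MS2} they reached all lengths below $\omega_3$ for $\ka=\omega$. For uncountable $\ka$, Mota and Weiss \cite{MW} give a forcing for the constant sequence $\seq\ka_{\ka^{++}}$; the case $\ka=\omega$ is due to Baumgartner and Shelah \cite{BS}.

For uncountable $\ka$ we raise the bound of \cite{MS1} and \cite{MS3} by two cardinals. We use two more instances of GCH in the ground model.

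\begin{theorem}\label{t1}
Let $\ka=\ka^{<\ka}$ be uncountable, with $2^\mu=\mu^+$ for $\mu\in\{\ka,\ka^+,\ka^{++}\}$. Let $\la>\ka$ be a cardinal and let $\eta<\ka^{+4}$. Then in some cardinal-preserving extension $\ka^{<\ka}=\ka$, and every $(\ka,\la)$-admissible sequence of length $\eta$ belongs to $\mc C(\eta)$.
\end{theorem}

\begin{corollary}
Let $\ka,\la$ be as above and $0<\eta<\ka^{+4}$. There is a $(\ka,\eta,\la)$-Boolean algebra in some cardinal-preserving extension satisfying $\ka^{<\ka}=\ka$ iff $\cf(\eta)\in\{\ka,\ka^+\}$.
\end{corollary}

Indeed, cofinalities above $\ka^+$ are excluded in ZFC by \cite[Proposition 1.1]{MS2}. If $\cf(\eta)<\ka$, fix a cofinal set of fewer than $\ka$ levels below $\eta$. Each point of rank $\eta$ is the limit of a sequence of length less than $\ka$ from these levels, so there are at most $\ka^{<\ka}$ such points.

As in \cite{MS1}, the wide levels are controlled by a \emph{$\ka^+$-strongly unbounded function on $\la$}. This is a map $F:[\la]^2\to\ka^+$ such that, given $\nu<\ka^+$ and $\ka^+$ pairwise disjoint subsets of $\la$ of the same size less than $\ka$, two of them, $I$ and $I'$, satisfy $F\{i,i'\}>\nu$ for all $i\in I$ and $i'\in I'$.

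\begin{qtheorem}[\cite{K}]
If $\ka^{<\ka}=\ka$, $2^\ka=\ka^+$ and $\la\ge\ka^{+3}$, then some $\ka$-closed cardinal-preserving forcing adds a $\ka^+$-strongly unbounded function on $\la$.
\end{qtheorem}

The standard forcing for $\square_\mu$ has size $2^\mu$ and adds no $\mu$-sequences (see \cite{CFM}). So under the hypotheses of Theorem \ref{t1} we can add $\square_{\ka^{++}}$, then $\square_{\ka^+}$, and then Koszmider's function, without collapsing cardinals. Thus Theorem \ref{t1} reduces to the next result.

\begin{theorem}\label{t2}
Let $\ka=\ka^{<\ka}$ be uncountable, $\la>\ka$ and $\eta<\ka^{+4}$. Assume $\square_{\ka^+}$ and $\square_{\ka^{++}}$, and let $F$ be a $\ka^+$-strongly unbounded function on $\la$. Then some $\ka$-closed, $\ka^{++}$-c.c., cardinal-preserving poset forces that every $(\ka,\la)$-admissible sequence of length $\eta$ belongs to $\mc C(\eta)$.
\end{theorem}

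For regular uncountable $\ka$ these hypotheses hold in $L$, with $\la=\ka^+$ and $F=\max$. Hence, by Proposition \ref{limit} below, the bound $\ka^{+4}$ in Theorem \ref{t2} cannot be raised. We do not decide whether $\seq\ka_{\ka^{+4}}$ can be obtained by forcing of another kind.

Our conditions are systems of compact spaces and continuous maps between them, in place of the graded posets of \cite{MS1}. Several ingredients come from earlier work. Walks on ordinals and models as side conditions are due to Todor\v cevi\'c \cite{T1,T2}, and side conditions are used for scattered spaces in \cite{MW}. Our tree of levels is a form of Mart\'\i nez's tree of intervals \cite{M}. The use of $F$ follows \cite{MS1,MS3}.

Section 2 proves the optimality of the bound. Section 3 collects the facts on walks and models that we need, and Section 4 contains the proof of Theorem \ref{t2}.

\section{Optimality of the bound}

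The reflection step in the next proof is modelled on Shelah's proof of the $\omega_4$ bound in pcf theory \cite{S}.

\begin{proposition}\label{limit}
If $(\ka^{+3})^\ka=\ka^{+3}$, then $\seq\ka_{\ka^{+4}}\notin\mc C(\ka^{+4})$ in every cardinal-preserving $\ka^{++}$-c.c.\ extension.
\end{proposition}

\begin{proof}
Suppose that a compact space $X$ in the extension has this cardinal sequence. Give each point $x$ a clopen neighbourhood $W_x$ whose other points have smaller rank. For $\be<\ka^{+4}$ let $W_\be$ be $W_x$ for some $x$ of rank $\be$.

Let $\al<\be$ with $\cf(\al)=\ka^{++}$. For $x\in I_\al(X)$, one of the compact sets $W_x\cap W_\be$ and $W_x\setm W_\be$ omits $x$, so its ranks are bounded below $\al$. Hence there is $c(\al,\be)<\al$ such that, for all $x\in I_\al(X)$ and $\zeta\ge c(\al,\be)$, the set $W_x\cap I_\zeta(X)$ is contained in or disjoint from $W_\be$. By the chain condition we may take $c$ in the ground model.

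There, choose an elementary submodel containing $c$ and closed under $\ka$-sequences, whose intersection with $\ka^{+4}$ is an ordinal $\be$ of cofinality $\ka^{+3}$. By pressing down, there is $\zeta<\be$ such that $c(\al,\be)\le\zeta$ for unboundedly many $\al<\be$ of cofinality $\ka^{++}$. Reflecting $\be$ repeatedly, we get $\zeta<\al_0<\be_0<\al_1<\be_1<\cdots$, of length $\ka^+$, with $c(\al_\xi,\be_{\xi'})\le\zeta$ for $\xi\le\xi'$.

Pick $x_\xi\in W_{\be_\xi}$ of rank $\al_\xi$, and put $V_\xi=W_{x_\xi}\cap I_\zeta(X)$. Then $\emptyset\ne V_\xi\subseteq W_{\be_\xi}$. After thinning out, the sets $V_\xi$ have a common point, so $V_\xi\subseteq W_{\be_{\xi'}}$ for $\xi\le\xi'$. Since $x_{\xi+1}\notin W_{\be_\xi}$, there is $v_\xi\in V_{\xi+1}\setm W_{\be_\xi}$. These are $\ka^+$ distinct points of $I_\zeta(X)$, a contradiction.
\end{proof}

\section{Combinatorial notions}

From now on we assume the hypotheses of Theorem \ref{t2}. Put $\theta=\ka^{+3}$, and call a set \emph{small} iff it has size less than $\ka$. For a set $C$ of ordinals, $C(\nu)$ is its $\nu^{th}$ element and $\lim C$ is the set of its limit points below $\sup C$.

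Fix a $\square_{\ka^{++}}$-sequence. Thus for limit $\be<\theta$ we have a club $C_\be\subseteq\be$ of order type at most $\ka^{++}$, and $C_\al=C_\be\cap\al$ for $\al\in\lim C_\be$. Put $C_{\be+1}=\{\be\}$. Fix also a $\square_{\ka^+}$-sequence $\vec D$. For limit $\be<\theta$ with $\cf(\be)\le\ka^+$, let
\[
E_\be=\{C_\be(\nu):\nu\in D_{\operatorname{tp}(C_\be)}\}.
\]
This is a club in $\be$ of order type at most $\ka^+$, and $E_\al=E_\be\cap\al$ for $\al\in\lim E_\be$.

The \emph{walk} from $\be$ to $\ga\le\be$ has terms $\be_0=\be$ and $\be_{n+1}=\min(C_{\be_n}\setm\ga)$, and ends at $\ga$. If $\al$ is on this walk, then $\al$ is on the walk from $\be$ to any $\ga'\in[\ga,\al]$.

\begin{lemma}\label{walk}
Let $\ga<\al\le\be$ with $\al$ limit. Suppose that for each term $\be'>\al$ of the walk from $\be$ to $\al$, the set $C_{\be'}\cap\al$ is cofinal in $\al$ or contained in $\ga$. Then the walks from $\be$ and from $\al$ to $\ga$ have the same terms below $\al$. If $\cf(\al)=\ka^{++}$, then $\al$ is on the walk from $\be$ to $\ga$.
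\end{lemma}

\begin{proof}
The walk to $\ga$ follows the walk to $\al$ until it reaches $\al$ or a term $\be'$ with $\al\in\lim C_{\be'}$. In the second case $C_{\be'}\cap\al=C_\al$ and $\cf(\al)\le\ka^+$.
\end{proof}

Let $\mathfrak A=(H(\theta^+),\in,\lhd,\vec C,\vec D)$, where $\lhd$ is a well-order. A \emph{model} is an $M\prec\mathfrak A$ of size $\ka$ or $\ka^+$ that is closed under small sequences and satisfies $|M|\subseteq M$. Put $h(M)=M\cap\ka^+$, and let $\overline M$ be the closure of $M\cap\theta$ in the order topology. The least ordinal of $M$ that is at least $\ga$ is written $\min(M\setm\ga)$.

Points of $\overline M\setm M$ have cofinality at least $\ka$. If $M$ is cofinal in an ordinal $\be$ of uncountable cofinality, then so is its intersection with any club in $\be$, or with any other model cofinal in $\be$. We use these facts without comment.

\begin{lemma}\label{mod}
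Let $M$ and $N$ be models.
\begin{enumerate}[(a)]
\item If $\be\in\overline M$ and $\al\in M\cap\be$, then the terms after $\be$ of the walk from $\be$ to $\al$ are in $M$. If also $\ga<\al$ and $M\cap[\ga,\al)=\emptyset$, then the conclusions of Lemma \ref{walk} hold.
\item Suppose that $h(N)\le h(M)$, $\ga<\al=\min((M\cap N)\setm\ga)$ and $\cf(\al)\le\ka^+$. Then $N\cap[\ga,\al)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\be\notin M$, replace it by an element of $M\cap\lim C_\be$ above $\al$. Now the walk is in $M$, and so is $\sup(C_{\be'}\cap\al)$ for each of its terms $\be'$.

(b) The $\lhd$-least cofinal map from $\cf(\al)$ to $\al$ shows that $M\cap N\cap\al$ is cofinal in $N\cap\al$.
\end{proof}

A model $N$ is \emph{good} iff the following holds: if $\de\in N$, $\de\le\theta$, $\cf(\de)>|N|$, and $M$ is a model of size $\ka$ cofinal in $\sup(N\cap\de)$, then $h(N)\le h(M)$. Fix a large regular $\chi$.

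\begin{lemma}\label{good}
For $x\in H(\chi)$ and $\mu\in\{\ka,\ka^+\}$ there is $N^*\prec H(\chi)$ of size $\mu$, containing $x$ and closed under small sequences, such that $N^*\cap H(\theta^+)$ is a good model of size $\mu$.
\end{lemma}

\begin{proof}
Take a continuous $\in$-chain $\seq{N_\xi:\xi<\ka^+}$ of elementary submodels of size $\ka$ with $\ka\cup\{x,\mathfrak A\}\subseteq N_0$. If $\de\le\theta$ is in the union and $\cf(\de)>\ka$, then the ordinals $\sup(N_\xi\cap\de)$ increase continuously to some $\de'$ of cofinality $\ka^+$. So the union works for $\mu=\ka^+$.

For each such $\de$, club many $\xi$ satisfy $N_\xi\cap\ka^+=\xi$ and $\sup(N_\xi\cap\de)=E_{\de'}(\xi)$. Take $\xi$ of cofinality $\ka$ which does so for all such $\de\in N_\xi$. A model cofinal in $E_{\de'}(\xi)$ contains $\al=E_{\de'}(\nu)$, and hence $\nu=\operatorname{tp}(E_\al)$, for cofinally many limit $\nu<\xi$. So $N_\xi$ works for $\mu=\ka$.
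\end{proof}

Let $\mc M$ be a small set of models. For $\ga<\al<\be<\theta$, the triple $(\ga,\al,\be)$ is \emph{$\mc M$-rigid} iff one of the following holds:
\begin{enumerate}[(R1)]
\item $\cf(\al)=\ka^{++}$ and $\al$ is on the walk from $\be$ to $\ga$.
\item $\cf(\al)=\ka^+$, and $\al=\min(M\setm\ga)$ and $\be\in\overline M$ for some $M\in\mc M$.
\end{enumerate}
A small set $A\subseteq\theta$ with $0\in A$ is \emph{$\mc M$-closed} iff it contains its limit points and all values below $\theta$ of the operations
\[
\min(C_\be\setm\ga),\quad \min(\lim E_\be\setm\ga),\quad \min(M\setm\ga),\quad \sup(M\cap\ga)
\]
at its elements. Here $M\in\mc M$, and the second operation is used only when $\cf(\be)\in\{\ka,\ka^+\}$. If the outer entries of a rigid triple are in such a set, so is the middle one.

\begin{lemma}\label{closure}
Let $A$ be small and closed under these operations. Suppose that $\si\notin A$ is a limit point of $A$ and that $\si'=\min(A\setm\si)$ exists. Then $\si\in\lim C_{\si'}$, and each $M\in\mc M$ with $\si\in\overline M$ is cofinal in $\si'$. Moreover, every small subset of $\theta$ is contained in an $\mc M$-closed set.
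\end{lemma}

\begin{proof}
For $\ga\in A\cap\si$ we have $\min(C_{\si'}\setm\ga)\in A\cap\si'=A\cap\si$. If $\si\in\overline M$, then $\sup(M\cap\si')\in A\setm\si$. This gives the first assertion.

For the second, add $0$ and an ordinal below $\theta$ that bounds the given set and all $M\cap\theta$. Close under the operations, and then add the limit points. Let $\si$ be a new limit point. Each of the sets $C_\be$, $\lim E_\be$, $M$ either contains $\si$ or is bounded below $\si$, and $C_\si=C_{\si'}\cap\si$. So the operations yield nothing further.
\end{proof}

The same proof allows us to close also under a small family of unary operations defined only at ordinals of cofinality $\ka^{++}$.

Finally we describe the set of levels. Consider well-founded trees $T\subseteq\theta^{<\omega}$ in which each node $v$ is a leaf or has all the successors $v\cc\xi$ $(\xi<\theta)$, and $v\cc\xi$ is a leaf whenever $\xi$ is a limit ordinal. We well-order $T$ by the Kleene--Brouwer order: proper extensions of a node precede it, and incomparable nodes are compared lexicographically. Let $|a|$ be the order type of the predecessors of $a$. By induction on $\eta<\theta^+$, grafting the earlier trees at successor positions, there is such a tree with $|\emptyset|\ge\eta$. Fix one.

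A \emph{site} is a node $z$ such that $|z|$ is a successor or has cofinality $\ka$ or $\ka^+$. Sites are leaves. For $A\subseteq\theta$ put $T_A=T\cap A^{<\omega}$. If $A$ is $\mc M$-closed, then every node of $T_A$ other than the first has an immediate predecessor in $T_A$, except for the \emph{limit nodes} $v\cc\si$ with $\si$ a limit point of $A$. A limit node is not a site.

For nodes $c<a<b$, the triple $(c,a,b)$ is \emph{$\mc M$-rigid} iff for some $v$ one of the following holds:
\begin{enumerate}[(T1)]
\item $v\subsetneq c$, $v\subseteq a$ and $v\le b$.
\item $c\supseteq v\cc\ga$, $a=v\cc\al$ and $b\supseteq v\cc\be$, where $(\ga,\al,\be)$ is $\mc M$-rigid.
\end{enumerate}
A rigid triple of ordinals or of nodes stays rigid if its first entry is increased but kept below the second.

\section{Proof of the Main Theorem}

A condition $p\in\mc P$ consists of $A,\mc M,J$ and families $X_a,\pi_a,U_j,x_j$ satisfying (P1)--(P5) below. We add the superscript $p$ when necessary.

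\begin{enumerate}[(P1)]
\item $\mc M$ is a small set of models of size $\ka$, and $A$ is $\mc M$-closed. $J$ is a small set of pairs $j=(z_j,i_j)$, where $z_j\in T_A$ is a site and $i_j<\la$. We call $i_j$ the \emph{label} of $j$.
\item For $a\in T_A$, $X_a\subseteq\{a\}\times\ka$ is a nonempty small compact Hausdorff scattered space, and $X_\emptyset=\{(\emptyset,0)\}$. The map $\pi_a:\bigcup_{c\le a}X_c\to X_a$ is continuous on each $X_c$ and is the identity on $X_a$. For $j\in J$, the set $U_j\subseteq\bigcup_{c<z_j}X_c$ is clopen in each $X_c$, and $\pi_{z_j}$ sends it to the point $x_j\in X_{z_j}$.
\end{enumerate}

Points of $X_a$ are said to lie \emph{at} $a$. Two points \emph{agree at} $b$ iff they have the same image under $\pi_b$ and lie in the same sets $U_j$ with $z_j=b$. A \emph{cone at $b$} is such a set $U_j$, or a set $\pi_b^{-1}(V)$ with $V\subseteq X_b$ clopen.

\begin{enumerate}[(P1)]
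\setcounter{enumi}{2}
\item If $(c,a,b)$ is an $\mc M$-rigid triple from $T_A$ and $u\in X_c$, then $u$ and $\pi_a(u)$ agree at $b$.
\item If $a$ is a limit node of $T_A$ and $W$ is a cone at some $b>a$, then for all sufficiently large $c<a$ and all $u\in X_c$ we have $u\in W$ iff $\pi_a(u)\in W$.
\item If $j\ne j'$, $z_j=z_{j'}=v\cc\de$ and $\cf(\de)=\ka^+$, then $U_j\cap U_{j'}$ has no point at $v\cc\ga$ for $\ga\ge E_\de(F\{i_j,i_{j'}\})$.
\end{enumerate}

We put $q\le p$ iff $A^q,\mc M^q,J^q$ contain $A^p,\mc M^p,J^p$, each $X^p_a$ is a clopen subspace of $X^q_a$, the $\pi_a,U_j,x_j$ of $q$ restrict to those of $p$, and (O) below holds. Let $a\in T_{A^p}$, and let $u$ be a point of $q$ at $c<a$. Call $u$ \emph{$p$-fresh at $a$} iff $\pi_d(u)\notin X^p_d$ for all $d\in T_{A^p}$ with $c\le d<a$.

\begin{itemize}
\item[(O)] If $u$ is $p$-fresh at $a$, then $u$ lies in at most one $U_j$ with $z_j=a$, and $u$ and $\pi_a(u)$ agree at every $b\in T_{A^p}$ above $a$. Only indices $j\in J^p$ are considered in both statements.
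\end{itemize}

Applying (O) at the least $d$ with $\pi_d(u)\in X_d^p$ gives the following.

\begin{itemize}
\item[(O$'$)] If $u$ is not $p$-fresh at $a$, then for some $d<a$ the point $\pi_d(u)$ is in $X^p_d$ and agrees with $u$, relative to $J^p$, at all later nodes of $T_{A^p}$.
\end{itemize}

The order is transitive. Indeed, let $r\le q\le p$, and let a point $u$ of $r$ be $p$-fresh at $a$. Either $u$ is $q$-fresh at $a$, or (O$'$) replaces it by a point of $q$ that is $p$-fresh at $a$.

\medskip
Let $\mc F\subseteq\mc P$ be nonempty and directed. Form the unions $A,\mc M,J,X_a,\pi_a,U_j$ over $\mc F$. Let $Y$ consist of $\bigcup_aX_a$ and a new point $y_j$ for each $j\in J$. We regard $y_j$ as lying below $z_j$ and above all earlier nodes. Put $y_j$ into $U_j$, let $\pi_b(y_j)=\pi_b(x_j)$ for $b\ge z_j$, and for $j'\ne j$ put $y_j$ into $U_{j'}$ iff $x_j\in U_{j'}$.

The \emph{cones} of $Y$ are the sets $U_j$ and the sets $\pi_b^{-1}(V)$ with $V$ clopen in some $X_b^p$, $p\in\mc F$. The cones and their complements generate the topology of $Y$. Let $Y_a$ be the closed set of points at or above $a$. Let $\rho_a:Y\to Y_a$ be the identity on $Y_a$ and $\pi_a$ elsewhere. Agreement at $b$ is defined on all of $Y$ by using $\rho_b$ in place of $\pi_b$.

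\begin{lemma}\label{union}
The space $Y$ is compact, Hausdorff and scattered. Each $X_a^p$ is a clopen subspace of $Y_a$, and $\rho_a$ is continuous. If $(c,a,b)$ is an $\mc M$-rigid triple from $T_A$ and $w\in Y_c$, then $w$ and $\rho_a(w)$ agree at $b$.
\end{lemma}

\begin{proof}
Write $K^p_c=\pi_c^{-1}(X^p_c)$. We first note two covering properties.

(i) \emph{If $W$ is a cone at $b>a$, then the set of points $u$ below $a$ that $W$ separates from $\pi_a(u)$ is empty or contained in some $K_c^p$ with $c<a$.} Take $p\in\mc F$ in which $a$ and $W$ occur. By (P4), or trivially if $a$ is not a limit node, the separated points of $p$ lie at or below some $c<a$. A separated point of any $q\le p$ is not $p$-fresh at $a$, so it is in $K^p_c$ by (O$'$). A separated point $y_j$ has $z_j<a$ and behaves as $x_j$ does.

(ii) \emph{If $j\ne j'$ are in $J^p$ and $z_j=z_{j'}$, then $U_j\cap U_{j'}\subseteq K^p_c$, where $c$ is the predecessor of $z_j$ in $T_{A^p}$.} The proof is the same.

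Let $\mc U$ be an ultrafilter on $Y$, and let $a$ be least such that some $K^p_a$ is in $\mc U$. The image of $\mc U$ under $\pi_a$ converges to some $x\in X^p_a$. No cone at an earlier node is in $\mc U$. By (i), a cone at a later node is in $\mc U$ iff it contains $x$. By (ii), at most one $U_j$ with $z_j=a$ is in $\mc U$. If there is one, $\mc U$ converges to $y_j$, and otherwise it converges to $x$. So $Y$ is compact.

The cones induce on $X^p_a$ its given topology, and $K^p_a\cap Y_a=X^p_a$. All points of $U_j$ other than $y_j$ lie at or below nodes preceding $z_j$. Hence cones separate points, and a nonempty set has an isolated point among its lowest points.

The map $\pi_a$ is continuous below $a$, because preimages of clopen subsets of the spaces $X^p_a$ are cones. If $W$ is a cone at $b>a$, then by (i) the set $\rho_a^{-1}(W)$ coincides with $W$ outside a clopen set of points below $a$. So it is clopen. For any other cone $W$ it is $W$ or $\emptyset$. The last assertion follows from (P3).
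\end{proof}

We now describe the \emph{transfer construction}, which will produce both lower bounds and amalgamations. Assume that $\mc F$ is small. For a finite sequence $s$ from $A\cup\{\theta\}$, let $Y_s$ and $\rho_s$ mean $Y_a$ and $\rho_a$, where $a$ is the longest initial segment of $s$ in $T$.

We also need maps that stop just short of a site $z$. Given pairwise disjoint clopen sets $U'_j\subseteq U_j$ for $z_j=z$, put $Y_z^*=Y_z\cup\{y_j:z_j=z\}$. Let $\rho^*_z$ have the value $y_j$ on $U'_j$ and coincide with $\rho_z$ elsewhere. This map is continuous: the preimage of $U_j$ is $U_j'$ when $z_j=z$, and every other cone has the same preimage as under $\rho_z$. For $\al\in A$ we introduce a symbol $\al^*$. If $z=s\cc\al$ is a site, then $Y_{s\cc\al^*}$ and $\rho_{s\cc\al^*}$ mean $Y_z^*$ and $\rho_z^*$. Otherwise the star is ignored, as it is in $\theta^*$.

The construction takes the following data.
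\begin{itemize}
\item A small set $\mc M^+$ of models of size $\ka$, and an $\mc M^+$-closed set $B$.
\item Values $\ph(\ga)$ and $m(\ga,\be)$ in $\{\theta\}\cup\{\al,\al^*:\al\in A\}$, for $\ga\in B$ and $\be\in B$ above $\ga$. The value $\ph(\ga)$ is starred only for limit $\ga$. We call $\ga$ \emph{idle} if $\ph(\ga)=\theta$, and then require $m(\ga,\be)=\theta$. Otherwise $\ga$ is \emph{active}. For $a\in T_B$, applying $\ph$ to the entries of $a$ gives a sequence $\bar a$.
\item A small index set $J^+$, and a map $j\mapsto\bar\jmath$ into $J$ with $z_{\bar\jmath}=\overline{z_j}$.
\end{itemize}

Let $X^+_a$ be a copy of $Y_{\bar a}$. For $c<b$ in $T_B$, let $H_{cb}$ be the identity if $b\subseteq c$. Otherwise $c\supseteq v\cc\ga$ and $b\supseteq v\cc\be$ with $\ga<\be$, and we let
\[
H_{cb}=\rho_{\bar v\cc m(\ga,\be)}\circ\rho_{\bar v\cc\ph(\ga)} .
\]
For $u\in X^+_c$ put $\pi^+_b(u)=\rho_{\bar b}H_{cb}(u)$. When $c<z_j$, put $u$ into $U^+_j$ iff $H_{cz_j}(u)\in U_{\bar\jmath}$. Let $x^+_j=x_{\bar\jmath}$. The resulting structure $p^+$ satisfies (P1) and (P2). We record how to check the remaining requirements.

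\medskip\noindent\emph{Checking} (P3). Instances of (T1) always hold. Indeed, with $c,a,b,v$ as in (T1), Lemma \ref{union} shows that each factor of $\pi^+_a$ preserves the value of $\rho_{\bar v}$, and that this value decides agreement at $b$.

For (T2), fix $v$ and $b\supseteq v\cc\be$, and write $R_\al=\rho_{\bar v\cc\al}$. Let $G(w)$ record $\rho_{\bar b}(w)$ and the membership of $w$ in the sets $U_{\bar\jmath}$ with $z_j=b$. Put
\[
e_{\ga\al}=R_{\ph(\al)}R_{m(\ga,\al)}R_{\ph(\ga)},\qquad
g_{\ga\be}=G\,R_{m(\ga,\be)}R_{\ph(\ga)}.
\]
All these maps are considered on the sets $Y_{\bar c}$ with $c\supsetneq v$. Say that $(\ga,\al,\be)$ \emph{commutes} iff $g_{\al\be}e_{\ga\al}=g_{\ga\be}$ for all $v$ and $b$. This implies $e_{\al\be}e_{\ga\al}=e_{\ga\be}$. We have to show that all $\mc M^+$-rigid triples from $B$ commute. We have $R_\al R_\ga=R_\ga$ for $\al\le\ga$, and $R_\theta R_\al=R_\theta$. So a triple commutes whenever its first or last entry is idle.

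\medskip\noindent\emph{Checking} (P4). Let $a=v\cc\si$ be a limit node. By the preceding remarks, only targets $b\supseteq v\cc\be$ and sources $c\supseteq v\cc\ga$ with $\be,\ga$ active matter. It suffices to find a continuous $G'$ and, for active $\ga<\si$ near $\si$, maps $H_\ga$ such that
\begin{equation}\label{test}
g_{\ga\be}=G'H_\ga,\qquad g_{\si\be}e_{\ga\si}=G'R_{\ph(\si)}H_\ga ,
\end{equation}
where $R_{\ph(\si)}$ is the identity on $Y_{\bar a}$ and every neighbourhood of $Y_{\bar a}$ eventually contains the range of $H_\ga$. Indeed, the points $w$ for which $G'(w)$ and $G'R_{\ph(\si)}(w)$ decide a given cone in the same way form such a neighbourhood.

\medskip\noindent\emph{Checking} (O) \emph{and} (P5). Suppose that $A\subseteq B$, $\mc M\subseteq\mc M^+$ and $J\subseteq J^+$, that $\ph$ and $j\mapsto\bar\jmath$ are the identity on $A$ and $J$, and that $m(\ga,\be)=\ga$ for $\ga,\be\in A$. Name the points so that $X_a\subseteq X_a^+$ for $a\in T_A$.

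A \emph{witness} for $u\in X^+_c$ is a point $w\in Y$ lying above all nodes of $T_A$ that precede $c$, such that $\pi^+_b(u)=\rho_b(w)$ for $b\in T_A$ with $b\ge c$, and $u\in U^+_j$ iff $w\in U_j$ for $j\in J$ with $z_j>c$. If $c\in T_A$, then $u$ is its own witness, by (T1). Otherwise $c\supseteq v\cc\ga$ with $v\in T_A$ and $\ga\notin A$. In that case our witness will be
\begin{equation}\label{wit}
w=R_{n(\ga)}R_{\ph(\ga)}(u)
\end{equation}
for a suitable $n(\ga)$, which is $\theta$ or a possibly starred element of $A$ above $\ga$. By (T1), only nodes $b$ between $c$ and $v$ need checking.

If every point has a witness, then (O) holds relative to every $p\in\mc F$. To see this, let $u$ be $p$-fresh at $a$. If its witness $w$ is in $Y_a$, or is some $y_j$ with $z_j=a$, the conclusion is immediate. Otherwise replace $w$ by $x_j$ if $w=y_j$. Then $w$ is a point of some $q\le p$ in $\mc F$ and is $p$-fresh at $a$, so (O) for $q$ applies. Also (P5) holds for pairs from $J$: the witness of a counterexample at $v\cc\ga$ would give, by (T1), a counterexample in a member of $\mc F$ at some $v\cc\ga'$ with $\ga'\ge\ga$.

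\begin{lemma}\label{chain}
Let $\mc F$ be a decreasing sequence of conditions of small nonzero length, with $A,\mc M,J,Y$ as above. Let $\mc M^+\supseteq\mc M$ be a small set of models of size $\ka$ whose new members contain $A$, and let $B\supseteq A$ be $\mc M^+$-closed. Then $\mc F$ has a lower bound with components $B,\mc M^+,J$, in which the space at each $a\in T_A$ is a copy of $Y_a$. In particular, $\mc P$ is $\ka$-closed.
\end{lemma}

\begin{proof}
Let $\ph$ be the identity on $A$. If $\si\notin A$ is a limit point of $A$ and $\si'=\min(A\setm\si)$ exists, put $\ph(\si)=(\si')^*$. All other points of $B$ are idle. Let $m(\ga,\be)=\ph(\ga)$ and $J^+=J$.

Suppose that $z_j=v\cc\si'$ for such a $\si$. By Lemma \ref{closure}, $\si'$ is a limit ordinal, so $\cf(\si')\in\{\ka,\ka^+\}$. Let $p$ be the first member of $\mc F$ with $j\in J^p$. Put $\ga_j=\max(A^p\cap\si')$ and $U'_j=U_j\setm K^p_{v\cc\ga_j}$. These sets contain the respective points $y_j$, and are pairwise disjoint for each site by (ii).

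As $A^p$ is closed, $\ga_j\in\lim E_{\si'}$, and hence $\ga_j\in\lim C_\si$. Let $M\in\mc M$ with $\si\in\overline M$. Then $M$ is cofinal in $\si'$, so it contains cofinally many $\al\in\lim E_{\si'}$. For these $E_\al\subseteq M$, and therefore $\ga_j\in M$. It follows that if $(\ga,\al,\si)$ is $\mc M$-rigid, then so is $(\ga,\al,\si')$, and either $\ga_j<\ga$, or $\ga_j=\al$, or $(\ga,\al,\ga_j)$ is $\mc M$-rigid. So for such a triple with $\ga\in A$ we have $\al\in A$ and, by Lemma \ref{union},
\[
R_{\ph(\si)}R_\al R_\ga=R_{\ph(\si)}R_\ga .
\]

Now let $(\ga,\al,\be)$ be $\mc M^+$-rigid with $\ga,\be$ active. The new models contain $\ga$, so the triple is $\mc M$-rigid. If $\ga\in A$, it commutes by Lemma \ref{union} or by the last equation. If $\ga\notin A$, then the model in (R2), or each set $C_{\be'}$ used before $\al$ in (R1), omits $\ga$ and is therefore bounded below $\ga$. Hence $(\ga_0,\al,\be)$ is rigid for some $\ga_0\in A\cap\ga$. Since $R_{\ph(\ga)}$ has its range in $Y_{\bar v\cc\ga_0}$, our triple commutes. This gives (P3).

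For (P4) use $G'=G$ and $H_\ga=R_{\ph(\ga)}$ in \eqref{test}. The ranges are compact sets decreasing to $Y_{\bar a}$. Finally, \eqref{wit} with $n(\ga)=\ph(\ga)$ gives witnesses.
\end{proof}

\begin{lemma}\label{generic}
If $\mc P$ preserves cardinals, then it forces the conclusion of Theorem \ref{t2}.
\end{lemma}

\begin{proof}
Let $\mc G$ be generic. By Lemma \ref{chain}, every node occurs in $\mc G$. So does every index $j$, since it can be added with $U_j=\emptyset$.

Let $x$ be a point of a condition $p$, or $y_j$ for some $j\in J^p$. Let $c$ be a node below $x$, and let $\nu<\ka$. Apply Lemma \ref{chain} once to put $c$ into $T_A$, and again to obtain a copy $x'$ of $x$ at $c$. Add to $X_c$ a clopen copy of the ordinal $\omega^\nu+1$, whose points have the same later images as $x'$ and lie in the same sets $U_j$. This gives an extension of $p$ in which the added points lie in exactly those cones of $p$ that contain $x$.

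Let $f\in V[\mc G]$ be admissible of length $\eta$. Every $\al<\eta$ of cofinality $\ka$ or $\ka^+$ is $\ka\cdot|z|$ for a site $z$. Keep the indices $(z,i)$ with $\ka\cdot|z|<\eta$ and $i<f(\ka\cdot|z|)$, and delete all others from the members of $\mc G$. Let $Y$ be the space of the resulting directed family. By induction along $T$ we show that
\[
\rk(y_j)=\ka\cdot|z_j|,\qquad \ka\cdot|a|\le\rk(x)<\ka\cdot|a|+\ka\quad(x\in X_a).
\]
The points of $U_j\setm\{y_j\}$ have rank less than $\ka\cdot|z_j|$. The points of $K^p_a$ outside the small set $X^p_a$ have rank at most $\ka\cdot|a|$. This gives the upper bounds. By density, every neighbourhood of a point above $c$ contains a copy of $\omega^\nu+1$ inside $X_c$. Its last point has rank at least $\ka\cdot|c|+\nu$, which gives the lower bounds.

Thus for $\al<\eta$ the level $I_\al(Y)$ is nonempty and $\ka\cdot|I_\al(Y)|=f(\al)$. The sum of $\ka$ copies of the open subspace $\{x\in Y:\rk(x)<\eta\}$ shows that $f\in\mc C(\eta)$.
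\end{proof}

It remains to prove that cardinals are preserved. This rests on the following lemma.

\begin{lemma}\label{key}
Let $N^*$ be as in Lemma \ref{good}, with $\mathfrak A,T,F,\mc P\in N^*$, and put $N=N^*\cap H(\theta^+)$. Let $q\in\mc P$, and assume that $N\in\mc M^q$ if $|N|=\ka$. If $D\in N^*$ is dense and open, then $q$ is compatible with a member of $D\cap N^*$.
\end{lemma}

For $|N|=\ka^+$, the lemma shows that every maximal antichain in $N^*$ is a subset of $N^*$. So $\mc P$ is $\ka^{++}$-c.c. For $|N|=\ka$, Lemma \ref{chain} lets us add $N$ to any $p\in\mc P\cap N^*$, and the lemma shows that the result is $N^*$-generic. So $\ka^+$ is preserved. Hence Lemma \ref{key} completes the proof of Theorem \ref{t2}.

\begin{proof}[Proof of Lemma \ref{key}]
We shall reflect $q$ to a copy $r\in N^*$, and then transfer $\{q\}$ to a set that carries both conditions.

Let $S$ be the set of ordinals below $\ka^{++}$ of the form $\min(N\setm\min(M\setm\xi))$, where $M\in\mc M^q$, $h(N)\le h(M)$ and $\xi\in N\setm M$. Each $M$ contributes finitely many. Otherwise some $\si<\ka^{++}$ of cofinality $\omega$ is a limit of points of $M$ and of points of $N\setm M$. Then $\si\in M\cap N$, and a surjection from $\ka^+$ onto $\si$ in $M\cap N$ gives $N\cap\si\subseteq M$, a contradiction. So $S$ is small.

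Extending $q$ and using Lemma \ref{chain}, we may assume that $q\in D$, and that $A=A^q$ is also closed with respect to the models $N$ and $M\cap N$ $(M\in\mc M^q)$, and under $\be\mapsto C_\be(\epsilon)$ for $\cf(\be)=\ka^{++}$ and $\epsilon\in S$.

Write $\hat\ga=\min(N\setm\ga)$, $A_0=A\cap N$ and $\Delta=\{\hat\ga:\ga\in A\setm N\}\subseteq A_0\cup\{\theta\}$. For $\de\in\Delta$, the ordinal $\bar\de=\sup(N\cap\de)$ is in $A$ and has cofinality at least $\ka$. Choose $\underline\de\in N\cap\de$ above $A\cap\bar\de$, and above those of the sets $M\cap\bar\de$ $(M\in\mc M^q)$ and $C_\be\cap\bar\de$ $(\be\in A)$ that are bounded in $\bar\de$. If $\cf(\de)=\ka^+$, take $\underline\de\in E_\de$. The two \emph{zones} of $\de$ are the intervals
\[
Z^r_\de=(\underline\de,\bar\de),\qquad Z^q_\de=[\bar\de,\de).
\]
The zones are pairwise disjoint and have the following properties.

\begin{enumerate}[(Z1)]
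\item If $\ga\in Z^r_\de$, $\be\in A$ and $\be\ge\bar\de$, then the walks from $\be$ and from $\bar\de$ to $\ga$ have the same terms below $\bar\de$.
\item If $M\in\mc M^q$ and $\overline M$ meets $Z^r_\de$, then $M$ is cofinal in $\bar\de$ and $h(N)\le h(M)$.
\item Let $\cf(\de)=\ka^+$, and let $(\ga,\al,\de)$ be rigid for some set of models of size $\ka$. If $\al$ is in a zone of $\de$, then $\ga$ is in the same zone.
\end{enumerate}

Here (Z1) follows from Lemma \ref{walk}, and (Z2) from goodness. In (Z3) we have $E_\de\cap[\ga,\al)=\emptyset$. This is clear under (R1), and under (R2) it holds because $\sup(E_\de\cap\al)\in M\cap\al$. Now use that $\underline\de,\bar\de\in E_\de$ and $\cf(\bar\de)=\ka$.

Call the labels of $q$ that lie in $N^*$ \emph{root labels}.

\begin{claim}\label{copy}
There are $r\in D\cap N^*$, an increasing bijection $\ph:A^r\to A$, and a bijection between the labels of $r$ and of $q$, such that:
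\begin{enumerate}[(a)]
\item The bijections fix $A_0$ and the root labels. They carry the nodes, sites, rigid triples and indices of $r$ onto those of $q$. Keeping the second coordinates of points, they carry the $X_a,\pi_a,U_j,x_j$ of $r$ onto those of $q$.
\item $\ph^{-1}[A\cap Z^q_\de]\subseteq Z^r_\de$ for $\de\in\Delta$.
\item $C_\be(\epsilon)\in A^r$ whenever $\be\in A^r$, $\cf(\be)=\ka^{++}$ and $\epsilon\in S$.
\item $E_\de(F\{i,i'\})>\sup(A_0\cap\de)$ whenever $\de\in A_0$, $\cf(\de)=\ka^+$, and $i,i'$ are non-root labels of $r$ and $q$ respectively.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\mc R$ be the set of $r\in D$ satisfying (a)--(c), with $(\underline\de,\de)$ in place of $Z^r_\de$. It is defined from $D$, an isomorphism type coded in $H(\ka)\subseteq N^*$, and small sequences from $N^*$. So $\mc R\in N^*$, and $q\in\mc R$. Members of $\mc R\cap N^*$ satisfy (b), and we are done if $q$ has only root labels.

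Otherwise take $\nu\in N\cap\ka^+$ with $E_\de(\nu)>\sup(A_0\cap\de)$ for all $\de$ as in (d). In $N^*$ choose a maximal $\mc R'\subseteq\mc R$ such that any two members have disjoint sets of non-root labels, and $F\le\nu$ on some pair taken from these two sets. Strong unboundedness gives $|\mc R'|\le\ka$, so $\mc R'\subseteq N^*$. The non-root labels of $q$ are outside $N^*$, and $q$ cannot be added to $\mc R'$. Hence some $r\in\mc R'$ satisfies (d).
\end{proof}

The models of $q$ may create rigid triples whose middle entries are in $Z^r_\de\setm N$, and we must make these entries active. Let $Q^*$ consist of the $\al\in Z^r_\de\setm N$ $(\de\in\Delta)$ such that $\hat\al\in A^r$ and the walk from $\bar\de$ to $\al$ has a term $t\in A^r$ with $\cf(t)=\ka^{++}$ and $\al\in\lim C_t$. This $t=t(\al)$ is the last term above $\al$.

\begin{claim}\label{Q}
Let $\al\in Q^*\cap Z^r_\de$ and $t=t(\al)$.
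\begin{enumerate}[(a)]
\item If $\al'\in\lim C_t\setm N$ and $\hat\al'=\hat\al$, then $\al'\in Q^*$. Every $\al'\in Q^*$ with $\hat\al'=\hat\al$ has $t(\al')=t$. Also $C_{\hat\al}=C_t\cap\hat\al$.
\item If $M\in\mc M^q$ and $\overline M$ meets $[\sup(N\cap\al),\hat\al)$, then $t\in M$.
\item There is a small $Q\subseteq Q^*$ such that $A^r\cup Q$ contains its limit points and every ordinal in $Q^*$ of the form $\min(M\setm\ga)$ with $M\in\mc M^q$ and $\ga\in A^r\cup Q$.
\end{enumerate}
\end{claim}

\begin{proof}
For each term $\be'>t$ of the walk from $\bar\de$ to $\al$, the ordinal $\sup(C_{\be'}\cap t)$ is below $\al$, and it is in $N$ as in Lemma \ref{mod}(a). So there is $\xi\in N\cap\al$ such that $t$ is on the walk from $\bar\de$ to every ordinal in $(\xi,t)$. This gives the first two parts of (a) and, by (Z2) and Lemma \ref{mod}(a), also (b). The ordinal $\sup(C_t\cap\hat\al)$ is in $N\setm\al$, so it equals $\hat\al$. This completes (a).

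For (c), close under the stated operations and add limit points, as in Lemma \ref{closure}. Consider a limit of a small subset of $Q^*$. If the values $\hat\al$ are eventually constant, the limit is in $Q^*$ by (a). Otherwise it is a limit of points of $A^r$.
\end{proof}

We apply the transfer construction to $\mc F=\{q\}$. Let $\mc M^+=\mc M^q\cup\mc M^r$ and $J^+=J^q\cup J^r$, and let $B\supseteq A\cup A^r\cup Q$ be $\mc M^+$-closed. Extend $\ph$ by the identity on $A$ and by $\ph(\al)=\ph(t(\al))$ on $Q$. All other points of $B$ are idle. The map $j\mapsto\bar\jmath$ is the identity on $J^q$ and is given by Claim \ref{copy} on $J^r$.

An active ordinal is on the \emph{$r$-side} if it is in some $Z^r_\de$, and on the \emph{$q$-side} if it is in some $Z^q_\de$. If $\ga$ is in a zone of $\de$ and $\ga,\be$ are on opposite sides, put $m(\ga,\be)=\de^*$. Otherwise put $m(\ga,\be)=\ph(\ga)$.

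For $j\in J^q$ with $z_j=v\cc\de$ and $\de\in\Delta$, let $U'_j=U_j\setm K^q_{v\cc\max(A\cap\bar\de)}$ if $i_j$ is a root label, and $U'_j=\emptyset$ otherwise. For each site these sets are disjoint by (P5), since $E_\de(F\{i,i'\})<\bar\de$ for root labels $i,i'$. For active $\ga$ in a zone of $\de$, write $k_\ga=R_{\de^*}R_{\ph(\ga)}$.

\begin{claim}\label{comm}
Every $\mc M^+$-rigid triple $(\ga,\al,\be)$ from $B$ commutes.
\end{claim}

\begin{proof}
We use four rules.

\begin{enumerate}[(K1)]
\item An $\mc M^q$-rigid triple from $A$ commutes, and so does an $\mc M^r$-rigid triple from $A^r$. If such a triple is $(\ga,\al,\de)$ with $\ga,\al$ in a zone of $\de$, then $k_\al e_{\ga\al}=k_\ga$.
\item Let $\ga$ be active and in a zone of $\de$, and let $\be>\ga$ be active and not on the side of $\ga$. Then $g_{\ga\be}=Gk_\ga$, unless $\be=\de$ and $\cf(\de)=\ka^+$. If $\be>\de$, then $(\ga,\de,\be)$ commutes.
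\item If $(\ga,\al,\al')$ and $(\al,\al',\be)$ commute, then $(\ga,\al,\be)$ commutes iff $(\ga,\al',\be)$ does.
\item An $\mc M^q$-rigid triple with $\ga\in A^r\setm A$ and $\al,\be\in A$ commutes. The same holds with $q$ and $r$ interchanged.
\end{enumerate}

Rule (K1) follows from Lemma \ref{union} and Claim \ref{copy}(a). The equation in (K2) holds by definition when $\be$ is on the opposite side, and when $\be=\de$ has cofinality $\ka^{++}$. If $\be\in A_0$ is above $\de$, then $(\ph(\ga),\de,\be)$ is $\mc M^q$-rigid: use $N\in\mc M^q$ if $\cf(\de)=\ka^+$, and Lemma \ref{mod}(a) otherwise. Since $GR_{\de^*}=GR_\de$ for $\be>\de$, we get (K2). Under the hypothesis of (K3),
\[
g_{\al\be}e_{\ga\al}=g_{\al'\be}e_{\al\al'}e_{\ga\al}=g_{\al'\be}e_{\ga\al'}.
\]
For (K4), let $\ga$ be in a zone of $\de$. If $\al\ge\de$, combine (K1)--(K3). Otherwise $\ga\in Z^r_\de$ and $\al\in Z^q_\de$. Then $g_{\al\be}e_{\ga\al}=Gk_\ga$, and (K2) applies because (Z3) excludes its exceptional case.

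Now let $(\ga,\al,\be)$ be rigid. We may assume that $\ga,\be$ are active. We may also exclude the case $\ga,\al\in Z^r_\theta$, $\be\in Z^q_\theta$, since then $g_{\ga\be}=g_{\al\be}=GR_\theta$.

If $\be\in Q$, then $(\ga,\al,t(\be))$ is rigid by the same clause. This follows from $C_\be=C_{t(\be)}\cap\be$, Claim \ref{Q}(b), and the fact that $\overline M\subseteq N$ for $M\in\mc M^r$. The two triples give the same maps, so we may assume that $\be\notin Q$.

Suppose that $\ga\in Q$, and put $t=t(\ga)$. As $\ph(\ga)\ge\ph(\hat\ga)$, all triples $(\ga,\hat\ga,\xi)$ commute. So if $\al\ge\hat\ga$, we are done or can replace $\ga$ by $\hat\ga$, using (K3). Let $\al<\hat\ga$. By Lemma \ref{mod}(a) or (Z1), the walk from $\be$ to $\ga$ has no term in $(\ga,\hat\ga)$. Hence $\al=\min(M\setm\ga)$ for some $M\in\mc M^q$. By Claim \ref{Q}(b) we have $t\in M$, so $\sup(C_t\cap\al)\in M\setm\ga$, and therefore $\al\in\lim C_t$. Thus $\al\in Q$ and $\ph(\al)=\ph(\ga)$, and the triple commutes.

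So we may assume that $\ga,\be\in A\cup A^r$.

\medskip\noindent\emph{Case 1. The triple satisfies} (R1).

By (K1) we may assume that $\ga,\be$ are on opposite sides. Let $\ga$ be in a zone of $\de$. If $\al$ is above that zone, then $\al$ is on the walk from $\be$ to the upper endpoint of the zone. So $\al$ belongs to the same condition as $\be$, and (K4) applies. If $\al$ is in that zone, then $\de<\theta$, and $\al$ is on the walk from $\de$ to $\ga$ by Lemma \ref{mod}(a) or (Z1). Now (K1) and (K2) give $g_{\al\be}e_{\ga\al}=Gk_\al e_{\ga\al}=Gk_\ga=g_{\ga\be}$.

Together with the reductions above, this settles all triples satisfying (R1).

\medskip\noindent\emph{Case 2. The triple satisfies} (R2) \emph{with $M\in\mc M^r$.}

Then $\be\in A^r$ and $\al=\min(M\setm\hat\ga)\in A^r$. Apply (K1) or (K4).

\medskip
In the remaining cases (R2) holds with $M\in\mc M^q$. Put $P=M\cap N$. We have $\overline M\cap N\subseteq\overline P$, since points of $\overline M\setm M$ have cofinality $\ka$.

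\medskip\noindent\emph{Case 3. $\al\in A$.}

If $\be\in A$, apply (K1) or (K4). Otherwise $\be\in\overline P$, and $h(N)\le h(M)$ by (Z2). Let $\al'=\min(P\setm\al)=\min(P\setm\ga)$. Then $\al'\in A_0$ and $\al'<\be$. If $\cf(\al')=\ka^{++}$, then $(\xi,\al',\be)$ satisfies (R1) for all $\xi\in[\ga,\al')$, by Lemma \ref{mod}(a). If not, then $[\ga,\al')\subseteq Z^q_{\al'}$ by Lemma \ref{mod}(b). So, by Case 1 or (K2), $(\xi,\al',\be)$ commutes for all active $\xi\in[\ga,\al')$. If $\al=\al'$, we are done. Otherwise $(\ga,\al,\al')$ commutes by the first sentence of this case, and (K3) applies.

\medskip\noindent\emph{Case 4. $\al\notin A$.}

Since $A$ is $\mc M^q$-closed, $\ga\in A^r\cap Z^r_\de$ and $\al\in Z^r_\de$ for some $\de$. By (Z2), $\bar\de\in\overline P$ and $h(N)\le h(M)$. Let $t=\min(P\setm\ga)<\bar\de$. As $\ga\in N$, Lemma \ref{mod}(b) gives $\cf(t)=\ka^{++}$. Hence $\al<t$ and $\al\notin N$.

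By Lemma \ref{mod}(a), $t$ is on the walk from $\bar\de$ to $\ga$. If $\be\in A^r$, then $\be\in\overline P$, so $t$ is on the walk from $\be$ to $\ga$. Otherwise $\de<\theta$, and by (Z1) $t$ is on the walks from $\be$ and from $\de$ to $\ga$. In both cases $t\in A^r$.

The ordinal $\min(C_t\setm\ga)\in N$ is below $\al$, for otherwise it would equal $\min(C_t\setm\al)\in M$ and lie in $P\cap[\ga,t)$. So $\sup(C_t\cap\al)\in M\setm\ga$, which means that $\al\in\lim C_t$. Write $\min(C_t\setm\ga)=C_t(\xi)$. Then $\xi\in N\setm M$ and $\al=C_t(\min(M\setm\xi))$. Since $\sup(C_t\cap\hat\al)=\hat\al$, either $\hat\al=t$ or $\hat\al=C_t(\epsilon)$ with $\epsilon\in S$. By Claim \ref{copy}(c), $\hat\al\in A^r$.

Therefore $\al\in Q$ and $t(\al)=t$. The triple $(\ga,\al,t)$ commutes because $\ph(\al)=\ph(t)$. If $\be>t$, then $(\ga,t,\be)$ and $(\al,t,\be)$ satisfy (R1), and (K3) applies.
\end{proof}

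So $p^+$ satisfies (P3). For (P4), let $\si$ be a limit of active ordinals. Then $\si$ is active and $\cf(\si)<\ka$. If $\si$ is in a zone of $\de$, so are all nearby $\ga<\si$. In \eqref{test} take $H_\ga=R_{\ph(\ga)}$, with $G'=GR_{\de^*}$ if $\be$ is on the opposite side and $G'=G$ otherwise. If $\si\in A_0$, take $H_\ga=R_{m(\ga,\be)}R_{\ph(\ga)}$ and $G'=G$. Then \eqref{test} holds by (K2). The requirement on the ranges is met in both cases: if $\si\in Q$, then $\ph(\ga)$ is eventually $\ph(\si)$, and otherwise $\ph(\ga)$ eventually exceeds each ordinal below $\ph(\si)$.

We make one last change. Suppose that $z_j=v\cc\de$ with $\de\in\Delta$, and that $i_j$ is not a root label. Delete from $U^+_j$ all points at nodes extending $v\cc\ga$, for $\ga\in Z^r_\de$ if $j\in J^q$, and for $\ga\in Z^q_\de$ if $j\in J^r$. This preserves the instances of (T1), and by (Z3) those of (T2). It preserves (P4) because $\bar\de$ is not a limit point of $B$.

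Now \eqref{wit} gives witnesses relative to $q$. Take $n(\ga)=\theta$ for idle $\ga$, and $n(\ga)=\de^*$ for active $\ga\in Z^r_\de$. The requirements follow from (K2), except possibly at the node $v\cc\de$. There $R_\de R_{\de^*}=R_\de$, the choice of the sets $U'_j$ takes care of root labels, and the deletion takes care of the other labels.

By Claim \ref{copy}(a) we may equally regard $p^+$ as a transfer of $\{r\}$. We get witnesses relative to $r$ in the same way, using $n(\ga)=\de^*$ for active $\ga\in Z^q_\de$ and $n(\ga)=t(\ga)$ for $\ga\in Q$. The namings of points required for $q$ and for $r$ coincide on $T_{A_0}$. Hence (O) holds relative to both conditions, and (P5) holds for pairs from $J^q$ and for pairs from $J^r$.

Finally, let $j\in J^r\setm J^q$ and $j'\in J^q\setm J^r$ have the same site $v\cc\de$, with $\cf(\de)=\ka^+$. Then this site is in $T_{A_0}$, and neither label is a root label. By Claim \ref{copy}(d), any $\ga\in B$ with $E_\de(F\{i_j,i_{j'}\})\le\ga<\de$ is idle or lies in a zone of $\de$. In either case one of $U^+_j$ and $U^+_{j'}$ has no point at $v\cc\ga$. So (P5) holds, and $p^+$ is a common extension of $q$ and $r$.
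\end{proof}

\end{document}
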